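\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, mathrsfs, hyperref}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{pg}[subsection]{}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\sBr}{\mathscr{B}r}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
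\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\cl}{\mathrm{cl}}

\title[Stabilizers of Spectral Algebraic Stacks]{Chromatic Height and Stabilizers of Spectral Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the chromatic height of the base limits the stabilizers of a flat spectral stack: over a point of height $n$, no stabilizer contains $\alpha_{p^n}$, whereas $\alpha_{p^{n-1}}$ does occur. We also prove that a connective $\bbE_\infty$-ring to which the additive group or a nonabelian split reductive group lifts flatly is a generalized Eilenberg--MacLane spectrum. As an application, on a spectral algebraic stack with affine diagonal which is flat and of finite type over the sphere, quasi-coherent sheaves are compactly generated and every Brauer class is represented by an Azumaya algebra, with no hypothesis on the stabilizers.
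\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\begin{pg}
Following work of To\"en \cite{Toen}, Antieau--Gepner \cite{AG}, Hall--Rydh \cite{HR}, and Lurie \cite{SAG}, Chough showed that every Brauer class on a quasi-geometric spectral algebraic stack with a quasi-finite presentation comes from an Azumaya algebra \cite[1.2]{Chough}. Such a stack has finite stabilizers. To go further, one has to know which groups occur as stabilizers in spectral algebraic geometry. Over an ordinary field they all do, and some are fatal to the method: the derived category of $B\bbG_a$ in characteristic $p$ has no nonzero compact object \cite{HNR}. Over the sphere spectrum $\bbS$, on the other hand, the familiar flat examples come from finite and diagonalizable groups, and a few other groups are known not to lift. Lurie proved this for the formal additive group \cite[\S 1.6]{EllII}, and Szafarczyk recently proved it for $\bbG_a$ and for $\GL_r$ with $r>1$ \cite[\S 4.4]{Szafarczyk}; see also \cite{Devalapurkar} for obstructions over $ku$. In this paper we find a constraint on stabilizers which holds for all flat stacks and at every finite chromatic height, and we apply it to Brauer classes.
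\end{pg}

\begin{definition}\label{height}
Let $R$ be a connective $\bbE_\infty$-ring and let $n\geq 1$. A point $\frp\in \Spec \pi_0R$ of residue characteristic $p>0$ has \emph{chromatic height $n$} if it is the preimage of the maximal ideal of $\pi_0E$ under a map of $\bbE_\infty$-rings $R\rightarrow E$, where $E$ is a Lubin--Tate spectrum of height $n$ with algebraically closed residue field.
\end{definition}

\begin{pg}
Write $\alpha_{p^n}=\Spec \bbF_p[t]/(t^{p^n})$ for the $n$-th Frobenius kernel of $\bbG_a$. Our main theorem reads as follows:
\end{pg}

\begin{theorem}\label{main}
Let $X$ be a quasi-geometric stack which is flat over a connective $\bbE_\infty$-ring $R$. Let $x$ be a field-valued point of $X$ lying over a point of $\Spec \pi_0R$ of characteristic $p$ and chromatic height $n$. Then $\Aut(x)$ does not contain $\alpha_{p^n}$. For all $p$ and $n$, there is an example in which $\Aut(x)$ contains $\alpha_{p^{n-1}}$.
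\end{theorem}

\begin{remark}\label{structure}
No finiteness is required of $X$. If $x$ is a geometric point and $\Aut(x)$ is of finite type, then \ref{main} has the following consequences:
\begin{enumerate}[(i)]
\item The reduced identity component of $\Aut(x)$ is a torus, since it does not contain $\bbG_a$. Thus the obstruction of \cite{HNR} never arises at finite height.
\item If $n=1$, the identity component of $\Aut(x)$ is of multiplicative type. Indeed, this holds for every affine algebraic group over an algebraically closed field of characteristic $p$ which does not contain $\alpha_p$ \cite[IV, \S 3, 3.7]{DG}.
\end{enumerate}
\end{remark}

\begin{example}\label{height one}
A point may have several chromatic heights, and \ref{main} is strongest for the least one. If $K(n)\otimes R\neq 0$, then some point of $\Spec\pi_0R$ has chromatic height $n$, by the chromatic Nullstellensatz \cite[Theorem D]{BSY}. In particular, if $R$ is one of $\bbS$, $MU$, $ku$, $ko$, or $tmf$, then every closed point of $\Spec\pi_0R=\Spec \bbZ$ has chromatic height one. Over these rings, a finite type stabilizer of a flat stack in positive characteristic is an extension of a finite \'etale group by a group of multiplicative type.
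\end{example}

\begin{pg}
Many rings, such as the Postnikov truncations of $\bbS$, have no points of finite chromatic height. For the most common algebraic groups, our second theorem covers all bases. A \emph{flat lift to $R$} of an affine group scheme $G$ over $\bbZ$ is a group object in affine spectral $R$-schemes which is flat over $R$ and whose truncation is the group scheme $G_{\pi_0R}$.
\end{pg}

\begin{theorem}\label{groups}
Let $G$ be either $\bbG_a$ or a split reductive group over $\bbZ$ which is not a torus. If $G$ has a flat lift to a connective $\bbE_\infty$-ring $R$, then the unit $\bbS\rightarrow R$ factors through $\bbZ$ as a map of spectra. In particular, $R$ is a generalized Eilenberg--MacLane spectrum.
\end{theorem}

\begin{pg}
The rigidity expressed by \ref{main} allows us to drop the quasi-finite presentation from \cite[1.2]{Chough} for flat stacks with affine diagonal:
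\end{pg}

\begin{theorem}\label{Brauer}
Let $X$ be a quasi-geometric spectral algebraic stack with affine diagonal which is flat over $R$. Suppose that every closed point of $X$ lies over a point of chromatic height one. For each $\calC\in \sBr^\dagger(X)$, the following hold:
\begin{enumerate}[$(i)$]
\item There is an affine \'etale surjection $X'\rightarrow X$ which trivializes $\calC$.
\item For each closed subset $Z\subseteq |X|$ with quasi-compact complement, the objects of $\QCoh(X;\calC)$ supported on $Z$ form a compactly generated $\infty$-category.
\item There is an Azumaya algebra $\calA$ on $X$ whose class in $\Br^\dagger(X)$ is that of $\calC$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \ref{height one}, the assumption on closed points holds if $R$ is $\bbS$, $MU$, $ku$, $ko$, or $tmf$ and the truncation of $X$ is of finite type over $\bbZ$. Once the stabilizers are under control, \ref{Brauer} is proved with the local structure theory of Alper, Hall, Halpern-Leistner, and Rydh \cite{AHR, AHHLR}, who established compact generation for ordinary stacks with such stabilizers. Our statement does not contain that of \cite{Chough}, which requires no flatness and allows a quasi-affine diagonal. We also treat only invertible quasi-coherent stacks $\calC$.
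\end{remark}

\begin{pg}
Theorems \ref{main} and \ref{groups} have a common source. Power operations lift the points of a spectral stack, compatibly with composition of automorphisms, from a ring $B$ of characteristic $p$ to a ring of Witt vectors of length two over $B$. At height $n$ the relevant Witt vectors are the ramified ones attached to $q=p^n$, and their addition law is a nontrivial cocycle on $\alpha_q$. We therefore never need the stabilizers to vary flatly, which they rarely do. In fact, we deduce \ref{main} from a statement about the Morava $K$-theory of stacks which need not be flat over the base; see \ref{Morava}.

Obstructing lifts by power operations is a well-established idea. Frobenius lifts are used for this purpose in \cite{EllII, Szafarczyk}; see also \cite{CNY}. Their effect on ordinary group schemes is studied in \cite{BG, Zdanowicz}. At height $n$ we rely on the description of power operations in \cite{Strickland, AHS, Rezk}, and our lifting of points is modeled on the cofreeness theorem of \cite{BSY}, which concerns perfect rings.
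\end{pg}

\subsection{Outline of the paper}
Section \ref{Sec: Witt} isolates the algebraic obstruction carried by $\alpha_q$. Section \ref{Sec: Chromatic} constructs the operation needed at height $n$ and proves \ref{main}. In Section \ref{Sec: Groups}, we use an operation which exists on every $\bbE_\infty$-ring to prove \ref{groups}. Section \ref{Sec: Brauer} contains the proof of \ref{Brauer}.

\subsection{Conventions}
A \emph{quasi-geometric stack} is an fpqc sheaf $X$ on connective $\bbE_\infty$-rings with quasi-affine diagonal which admits a faithfully flat map $\Spec A\rightarrow X$ \cite[9.1.0.1]{SAG}. The \v{C}ech nerve of this map is a groupoid in spectral schemes with flat face maps. A stack over $R$ is \emph{flat} if $A$ is flat over $R$. As in \cite[2.6]{Chough}, $X$ is a \emph{quasi-geometric spectral algebraic stack} if $\Spec A\rightarrow X$ can be taken fiber smooth. We write $X_\cl$ for the underlying ordinary stack and $\Aut(x)$ for the automorphism group scheme of a point of $X_\cl$. Subgroups are closed subgroup schemes. The notation $\sBr^\dagger$, $\Br^\dagger$, and $\QCoh(X;\calC)$ is that of \cite[Chapters 10, 11]{SAG}.

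\section{Witt Vectors and Additive Subgroups}\label{Sec: Witt}
This section takes place in ordinary algebraic geometry. We fix a prime $p$ and a power $q=p^n$ with $n\geq 1$, and put
$$
C(a,b)=\frac{a^q+b^q-(a+b)^q}{p}\in \bbZ[a,b].
$$
The coefficient of $a^{q/p}b^{q-q/p}$ in $C$ is prime to $p$, because $\binom{q}{q/p}$ has $p$-adic valuation one.

\begin{definition}\label{Witt datum}
A \emph{Witt datum} $(\Lambda,N,w)$ consists of an $\bbF_p$-algebra $\Lambda$, a nonunital commutative $\Lambda$-algebra $N$ with $N^3=0$, and an element $w\in N$ with $wN=0$. For a $\Lambda$-algebra $B$, let $W(B)$ be the set $B\times (N\otimes_\Lambda B)$ with the operations
\begin{align*}
(a,a')+(b,b')&=(a+b,\ a'+b'+C(a,b)w),\\
(a,a')\cdot (b,b')&=(ab,\ a^qb'+b^qa'+a'b').
\end{align*}
\end{definition}

\begin{remark}
These operations make $W(B)$ a commutative ring. If $N=\Lambda$ with the zero product and $w=1$, we obtain the ring $W_2(B)$ of ramified Witt vectors of length two, whose laws are defined over $\bbZ$ by the ghost components $(a,a^q+pa')$. In general, let $(a,a')\in W_2(B)$ act on $N\otimes B$ through $a^q$. Then $W(B)$ is the quotient of the ring $W_2(B)\oplus(N\otimes B)$ by the ideal of elements $((0,b),-bw)$.

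The projection $W(B)\rightarrow B$ has nilpotent kernel, so $W(B)$ is local when $B$ is. The product on $N$ will be zero everywhere except in one step of Section \ref{Sec: Groups}, at the prime $2$.
\end{remark}

\begin{pg}\label{setup}
Suppose that $\Lambda$ is local. Let $H$ be a group scheme over $W(\Lambda)$ and let $i:\alpha_{q,\Lambda}\rightarrow H_\Lambda$ be the inclusion of a subgroup. Assume that $i$ lifts to group homomorphisms
$$
\sigma:\alpha_q(B)\rightarrow H(W(B))
$$
which are natural in the local $\Lambda$-algebra $B$. Let $O$ be the local ring of $H$ at the closed point of the identity section and let $I$ be the augmentation ideal, so that $O=W(\Lambda)\oplus I$. Put $B_1=\Lambda[t]/(t^q)$. The point $\sigma(t)$ is given by a map of $W(\Lambda)$-algebras $\sigma_t:O\rightarrow W(B_1)$. Finally, let $N_0=\{a\in N: aN=0\}$.
\end{pg}

\begin{lemma}\label{key}
In the situation of \emph{\ref{setup}}, assume one of the following:
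\begin{enumerate}[$(a)$]
\item We have $\sigma_t(I)\subseteq B_1\times (N_0\otimes B_1)$. This is automatic if $N^2=0$.
\item We have $H=\bbG_a$, and $i$ is the standard inclusion.
\end{enumerate}
Then $w=0$.
\end{lemma}
\begin{proof}
The map $i^\ast:I\rightarrow tB_1$ is surjective; let $I'$ be its kernel. Choose $x\in I$ with $i^\ast x=t$, taking the standard coordinate in case $(b)$. Then $\sigma_t(x)=(t,f(t))$ for a polynomial $f\in N[t]$ of degree less than $q$.

Let $O_2$ be the local ring of $H\times H$ at the closed point of the identity section. It is a localization of $O\otimes_{W(\Lambda)}O$. Let $m^\ast:O\rightarrow O_2$ be induced by the group law, and set
$$
z=m^\ast x-x\otimes 1-1\otimes x.
$$
Put $B_2=\Lambda[s,t]/(s^q,t^q)$. The pair $(\sigma(s),\sigma(t))$ defines a ring map $h:O_2\rightarrow W(B_2)$. We claim that $h(z)=0$.

In case $(b)$ we have $z=0$, so assume $(a)$. The function $z$ vanishes on both axes of $H\times H$, and $(I\otimes O)\cap (O\otimes I)=I\otimes I$. Hence a unit multiple of $z$ is the image of an element $z'\in I\otimes I$. Since $i$ is a homomorphism, $z$ and $z'$ map to zero in $B_2$. Now $sB_1\otimes tB_1$ is a direct summand of $B_2$, so right exactness of the tensor product shows that $z'$ is a sum of tensors $a\otimes b$ with $a,b\in I$ and with at least one of $a,b$ in $I'$. Up to the order of the factors, the image of such a tensor under $h$ has the form
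$$
(0,a')\cdot(b_0,b')=(0,\ b_0^qa'+a'b').
$$
Here $b_0\in(s,t)$, so $b_0^q=0$, and $a'b'=0$ by $(a)$. This proves the claim.

As $\sigma(s)\sigma(t)=\sigma(s+t)$, the claim says that
$$
(s+t,\ f(s+t))=(s,f(s))+(t,f(t))
$$
in $W(B_2)$. Thus $C(s,t)w=f(s+t)-f(s)-f(t)$ in $N\otimes B_2$. The right side has total degree less than $q$. Comparing the coefficients of $s^{q/p}t^{q-q/p}$ gives $w=0$.
\end{proof}

\begin{definition}
Let $V$ be a $\Lambda$-scheme, and write $V(B)$ for its set of points over $\Lambda$. A \emph{$W$-lift} of a morphism of schemes $V\rightarrow U$ is a family of maps $V(B)\rightarrow U(W(B))$, natural in the local $\Lambda$-algebra $B$, which lift the maps $V(B)\rightarrow U(B)$. A $W$-lift of a morphism of groupoids $V_\bullet\rightarrow U_\bullet$ is a $W$-lift in each degree, compatible with the simplicial structure maps.
\end{definition}

\begin{proposition}\label{groupoid}
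Let $(\Lambda,N,w)$ be a Witt datum with $N^2=0$. Let $X$ be a quasi-geometric stack, and let $U_\bullet$ be the truncation of the \v{C}ech nerve of a faithfully flat map $\Spec A\rightarrow X$. Let $Y$ be an ordinary stack over $\Lambda$ with an affine map to $X_\cl$, and put $V_\bullet=U_\bullet\times_{X_\cl}Y$. Suppose that $V_\bullet\rightarrow U_\bullet$ has a $W$-lift.

If $\Lambda'$ is a $\Lambda$-algebra and $y\in Y(\Lambda')$ is a point such that $\Aut(y)$ contains $\alpha_{q,\Lambda'}$, then $w$ maps to zero in $N\otimes_\Lambda\Lambda'$.
\end{proposition}
\begin{proof}
The conclusion can be checked after a faithfully flat extension of $\Lambda'$, and then at each prime. We may therefore assume that $\Lambda'$ is local and that $y\in V_0(\Lambda')$. Let $\tilde y\in U_0(W(\Lambda'))$ be its lift, and let $H$ be the stabilizer of $\tilde y$ in $U_\bullet$, a group scheme over $W(\Lambda')$. Since $Y\rightarrow X_\cl$ is affine, the map $\Aut(y)\rightarrow H_{\Lambda'}$ is a closed immersion. For each local $\Lambda'$-algebra $B$, the $W$-lift is a functor $V_\bullet(B)\rightarrow U_\bullet(W(B))$ carrying $y$ to $\tilde y$. It induces homomorphisms $\Aut(y)(B)\rightarrow H(W(B))$. Restrict these to $\alpha_q$ and apply \ref{key} to the Witt datum $(\Lambda',N\otimes\Lambda',w\otimes 1)$.
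\end{proof}

\section{Chromatic Bounds on Stabilizers}\label{Sec: Chromatic}
We now produce $W$-lifts from power operations in Lubin--Tate theory. Throughout this section, $E$ is a Lubin--Tate spectrum of height $n$ with algebraically closed residue field $k$ of characteristic $p$. We write $\frm$ for the maximal ideal of $E_0=\pi_0E$, and put $e=\tau_{\geq 0}E$ and $q=p^n$. All $E$-algebras are $\bbE_\infty$ unless stated otherwise. The first lemma is a standard part of the theory of \cite{AHS, Rezk}.

\begin{lemma}\label{Psi}
For $K(n)$-local $E$-algebras $A$, there is a natural ring endomorphism $\Psi$ of $\pi_0A$ such that $\Psi(a)\equiv a^q$ modulo $\frm\pi_0A$.
\end{lemma}
\begin{proof}
The $K(n)$-localization of $E\otimes \Sigma^\infty_+B\Sigma_m$ is a finite free $E$-module for each $m$; see \cite{Strickland, Rezk}. The total power operation is therefore a multiplicative map
$$
P_q:\pi_0A\rightarrow A^0(B\Sigma_q)\simeq \pi_0A\otimes_{E_0}E^0(B\Sigma_q).
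$$
It is additive modulo the ideal of transfers from the subgroups $\Sigma_j\times\Sigma_{q-j}$ with $0<j<q$. By Strickland's theorem \cite{Strickland}, the quotient of $E^0(B\Sigma_q)$ by this ideal classifies subgroups of order $q$ of the formal group of $E$. The $p$-torsion subgroup has order $q$, so it determines an $E_0$-algebra map $\chi:E^0(B\Sigma_q)\rightarrow E_0$ which kills the transfers. Put $\Psi=(1\otimes\chi)P_q$.

The ring $E^0(B\Sigma_q)$ is local with residue field $k$. Hence $\chi$ agrees modulo $\frm$ with restriction to the base point, which carries $P_q(a)$ to $a^q$.
\end{proof}

\begin{proposition}\label{delta}
For $K(n)$-local $E$-algebras $A$, there is a natural function $\delta:\pi_0A\rightarrow\pi_0A$ which satisfies the following identities modulo $\frm\pi_0A$:
\begin{gather*}
\delta(1)=0,\qquad \delta(ab)=a^q\delta(b)+b^q\delta(a),\\
\delta(a+b)=\delta(a)+\delta(b)+C(a,b).
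\end{gather*}
\end{proposition}
\begin{proof}
On $E_0$ the map $\Psi$ preserves $\frm$. It acts on the $k$-vector space $\frm/\frm^2$ semilinearly with respect to $\lambda\mapsto\lambda^q$, and it fixes the nonzero class of $p$. Since $k$ is algebraically closed, $\frm/\frm^2$ is the direct sum of a subspace on which $\Psi$ is nilpotent and the subspace $k\otimes_{\bbF_q}(\frm/\frm^2)^\Psi$. Hence the line spanned by $p$ has a $\Psi$-stable complement. Its preimage is an ideal $J\subseteq E_0$ with
$$
\Psi(J)\subseteq J,\qquad \frm=J+(p),\qquad p\notin J,\qquad p^2\in J.
$$

Let $F_r$ denote $\pi_0$ of the free $K(n)$-local $E$-algebra on $r$ generators of degree zero. By the freeness recalled in the proof of \ref{Psi}, $F_r$ is the $\frm$-adic completion of a free $E_0$-module (see \cite[8.4]{HS}). Thus $F_r/JF_r$ is free over $E_0/J$, and
\begin{equation}\label{cancel}
pc\in JF_r \quad\text{implies}\quad c\in \frm F_r.
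\end{equation}
Let $x\in F_1$ be the generator. By \ref{Psi}, we can choose $\delta(x)\in F_1$ with $\Psi(x)\equiv x^q+p\delta(x)$ modulo $JF_1$. This element defines a natural operation, and
$$
\Psi(a)\equiv a^q+p\delta(a) \pmod{J\pi_0A}
$$
for all $A$ and $a$. Since $\Psi$ is a ring map, each of the required identities holds modulo $J$ after multiplication by $p$. By \eqref{cancel}, they hold modulo $\frm$ for the two generators of $F_2$, and hence in general.
\end{proof}

\begin{pg}\label{XK}
Choose an $\bbE_1$-algebra $K$ over $E$ with $\pi_\ast K=\pi_\ast E/\frm$ (see \cite{Angeltveit}). For a connective $e$-algebra $A$, let $A_K$ be the largest commutative quotient of the ring $\pi_0(K\otimes_eA)$. It is an algebra over $\pi_0A/\frm$. The image of $\pi_0A$ in $\pi_0(K\otimes_eA)$ is central, so for a flat map $A\rightarrow A'$ we have
$$
A'_K\simeq A_K\otimes_{\pi_0A}\pi_0A'.
$$
Consequently, if $X$ is a quasi-geometric stack over $e$, the rings $A_K$ attached to the flat maps $\Spec A\rightarrow X$ form a quasi-coherent algebra on $X_\cl$. Let $X_K$ denote its relative spectrum. This is an ordinary stack over $k$ which is affine over $X_\cl$. If $X$ is flat over $e$, then $X_K=X_\cl\times_{\Spec E_0}\Spec k$.
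\end{pg}

\begin{theorem}\label{Morava}
Let $X$ be any quasi-geometric stack over $e$. Then no field-valued point of $X_K$ has an automorphism group which contains $\alpha_{p^n}$.
\end{theorem}
\begin{proof}
We use the Witt datum $(k,k,1)$ with the zero product. For a connective $e$-algebra $A$, put $\widehat A=L_{K(n)}(E\otimes_eA)$. Since $K\otimes_eA\simeq K\otimes_E\widehat A$, there are natural ring maps
$$
\pi_0A\rightarrow\pi_0\widehat A\rightarrow A_K,
$$
and the second one kills $\frm$. Given a map of $k$-algebras $A_K\rightarrow B$, let $\phi$ be its restriction to $\pi_0\widehat A$. By \ref{delta}, the formula $a\mapsto(\phi(a),\phi(\delta a))$ defines a ring map $\pi_0\widehat A\rightarrow W(B)$. Restricting to $\pi_0A$, we obtain a $W$-lift of $\Spec A_K\rightarrow\Spec\pi_0A$ which is natural in $A$.

A point of a scheme with values in a local ring factors through every open neighborhood of the image of the closed point. The construction therefore extends, naturally, to all spectral schemes over $e$. We apply it to the \v{C}ech nerve of a faithfully flat map $\Spec A\rightarrow X$. The hypothesis of \ref{groupoid} is then satisfied for $Y=X_K$. As $w=1$ is nonzero in every field, the theorem follows.
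\end{proof}

\begin{proof}[Proof of \emph{\ref{main}}]
Let $\Omega$ be the field over which $x$ is given, and let $\frp$ be the image of $x$ in $\Spec\pi_0R$. Choose $R\rightarrow E$ as in \ref{height}. This map factors through $e$ because $R$ is connective. The stack $X'=X\times_{\Spec R}\Spec e$ is flat over $e$, so $X'_K=X_\cl\times_{\Spec\pi_0R}\Spec k$. Choose a field $\Omega'$ containing both $\Omega$ and $k$ over the residue field of $\frp$. Then $x$ defines an $\Omega'$-point of $X'_K$ with automorphism group $\Aut(x)_{\Omega'}$. By \ref{Morava}, this group does not contain $\alpha_{p^n}$.

For the second assertion, take $R=e$. The $E$-algebra $E^{BC_p}$ is a free $E$-module of rank $q$. By the K\"unneth formula, the group structure on $BC_p$ makes $\calG=\Spec\tau_{\geq 0}(E^{BC_p})$ a finite flat group over $e$. Its classifying stack $B\calG$ is quasi-geometric \cite[9.1.1.5]{SAG} and flat over $e$. The automorphism group of the base point over $k$ is the $p$-torsion subgroup $\Spec k[t]/(t^q)$ of a one-dimensional formal group of height $n$. As $k$ is algebraically closed, we may take its group law to be the Honda law, which is congruent to $s+t$ modulo terms of degree at least $q$. Since $2(p^{n-1}-1)<q$, the subgroup $\Spec k[t]/(t^{p^{n-1}})$ is $\alpha_{p^{n-1}}$.
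\end{proof}

\section{Flat Lifts of Algebraic Groups}\label{Sec: Groups}
In this section $q=p$, and $R$ is an arbitrary connective $\bbE_\infty$-ring. We restrict the $p$-th power operation to the bottom cells of $B\Sigma_p$. The result is a Frobenius--Witt derivation in the sense of Saito \cite{Saito}, up to a correction term at the prime $2$, and the role of $w$ is played by $v_1$.

\begin{pg}\label{cases}
Let $\lambda:\Sigma^\infty BC_p\rightarrow\bbS$ be the reduced transfer. We consider a finite spectrum $M$ and a map $\iota:M\rightarrow\Sigma^\infty BC_p$ in three cases.
\begin{enumerate}[(a)]
\item The prime $p$ is odd, and $M=S^{2p-3}\cup_pe^{2p-2}$. The $p$-localization of $\Sigma^\infty B\Sigma_p$ is a retract of $\Sigma^\infty BC_p$, and $\iota$ is the inclusion of its $(2p-2)$-skeleton.
\item We have $p=2$, and $\iota$ is the inclusion of $M=\Sigma^\infty\mathbb{RP}^1$.
\item We have $p=2$, the element $\eta$ vanishes in $\pi_1R$, and $\iota$ is the inclusion of $M=\Sigma^\infty\mathbb{RP}^2$.
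\end{enumerate}
Put $v=\lambda\iota$. By the Kahn--Priddy theorem \cite{KP}, the restriction of $v$ to the bottom cell generates $\pi_{2p-3}\bbS_{(p)}$. It is therefore detected by $P^1$, or by $\mathrm{Sq}^2$ if $p=2$.

For an $R$-algebra $A$, let $N(A)$ be the submodule of $[M,A]$ annihilated by $p$. In cases (a) and (c) this is all of $[M,A]$; for (c), recall that twice the identity of $M$ factors through $\eta$. We give $N(A)$ the zero product in cases (a) and (b), and the cup product in case (c). The reduced diagonal of $\mathbb{RP}^2$ factors up to homotopy through $\mathbb{RP}^1\wedge\mathbb{RP}^1$. Hence the cup product depends only on the restrictions of its factors to $\mathbb{RP}^1$, and it restricts to zero there. In all cases it follows that
\begin{equation}\label{datum}
(\Lambda,N,w)=(\pi_0R/p,\ N(R),\ -v)
\end{equation}
is a Witt datum. If $A$ is flat over $R$, then $N(A)=N\otimes_{\pi_0R}\pi_0A$.
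\end{pg}

\begin{lemma}\label{theta}
In each case of \emph{\ref{cases}}, there is a function $\theta:\pi_0A\rightarrow N(A)$, natural in the $R$-algebra $A$, such that $\theta(1)=0$ and
\begin{align*}
\theta(a+b)&=\theta(a)+\theta(b)+C(a,b)w,\\
\theta(ab)&=a^p\theta(b)+b^p\theta(a)+\theta(a)\theta(b).
\end{align*}
\end{lemma}
\begin{proof}
Write the total power operation as $P(a)=a^p+\widetilde P(a)$ in $A^0(BC_p)=\pi_0A\oplus\widetilde A^0(BC_p)$, and put $\theta(a)=\iota^\ast\widetilde P(a)$. This lies in $N(A)$ in case (b) as well, since $\iota$ then has order two. The group $C_p$ acts freely on the nonconstant words of length $p$ in two letters, so
$$
P(a+b)=P(a)+P(b)-C(a,b)\,\mathrm{tr}(1),
$$
where $\mathrm{tr}$ is the transfer from the trivial subgroup (see \cite[VIII.1]{BMMS}). This gives the formula for sums.

As $P$ is multiplicative, the formula for products holds with last term $\iota^\ast(\widetilde P(a)\widetilde P(b))$. In case (c) this is $\theta(a)\theta(b)$, and in case (b) it vanishes because $\mathbb{RP}^1$ is a suspension. In case (a), the classes $\widetilde P(a)$ and $\widetilde P(b)$ come from $B\Sigma_p$, so the term factors through a map $M\rightarrow\Sigma^\infty(B\Sigma_p\wedge B\Sigma_p)$. The target is $p$-locally $(4p-6)$-connective and $2p-2<4p-6$. Hence this map is null.
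\end{proof}

\begin{proposition}\label{v1}
Suppose that we are in case $(a)$ or $(b)$ of \emph{\ref{cases}}. Let $X$ be a quasi-geometric stack flat over $R$, let $\Lambda'$ be a $\pi_0R/p$-algebra, and let $x$ be a $\Lambda'$-point of $X$ over $R$. If $\Aut(x)$ contains $\alpha_{p,\Lambda'}$, then $v$ maps to zero in $N(R)\otimes_{\pi_0R}\Lambda'$.
\end{proposition}
\begin{proof}
Use the Witt datum \eqref{datum}. If $A$ is flat over $R$ and $\phi:\pi_0A/p\rightarrow B$ is a map of $\Lambda$-algebras, then by \ref{theta} the formula
\begin{equation}\label{lift}
a\mapsto\bigl(\phi(a),\ (1\otimes\phi)\theta(a)\bigr)
\end{equation}
defines a ring map $\pi_0A\rightarrow W(B)$, natural in $A$ and $B$. As in the proof of \ref{Morava}, we may now apply \ref{groupoid} with $Y=X_\cl\times_{\Spec\pi_0R}\Spec\Lambda$.
\end{proof}

\begin{remark}
The class $v$ is nonzero over $\tau_{\leq 2p-3}\bbS$. By \ref{v1}, the group $\alpha_p$ is thus already excluded from the stabilizers of stacks which are flat over this truncation.
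\end{remark}

\begin{proposition}\label{vanishing}
Let $G$ and $R$ be as in \emph{\ref{groups}}. Then $\eta=0$ in $\pi_1R$, and the composite $M\xrightarrow{v}\bbS\rightarrow R$ is null in cases $(a)$ and $(c)$ of \emph{\ref{cases}}.
\end{proposition}
\begin{proof}
Let $\calG$ be the flat lift. The group $G$ contains $\bbG_a$, so $G_\Lambda$ contains $\alpha_p$. Applying \ref{v1} to the base point of $B\calG$ gives $v=0$ in cases (a) and (b). The latter says that $\eta=0$.

It remains to treat case (c). We may localize $R$ at a prime containing $2$, so that $\Lambda$ is local. Apply \eqref{lift} to the bar construction of $\calG$. Since its terms are affine and $G$ is defined over $\bbZ$, we obtain homomorphisms
$$
\sigma:G(B)\rightarrow G(W(B)),
$$
natural in all $\Lambda$-algebras $B$, which are sections of the reduction maps. If $G=\bbG_a$, then $v=0$ by \ref{key}$(b)$.

Suppose that $G$ is reductive, with split maximal torus $T$. Choose a root $\beta$ and a root homomorphism $u:\bbG_a\rightarrow G$ for it. We will verify \ref{key}$(a)$ for $H=G_{W(\Lambda)}$ and $i=u|_{\alpha_2}$ after conjugating $\sigma$.

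Let $N'$ be the submodule of $\pi_1R$ annihilated by $2$, with the zero product. Restriction to $\mathbb{RP}^1$ is a surjection $N\rightarrow N'$ whose kernel annihilates $N$ and contains $w$ and $N^2$. It induces ring surjections $W(B)\rightarrow W'(B)$, where $W'$ is attached to $(\Lambda,N',0)$. The map $b\mapsto(b,0)$ is a ring section of $W'(B)\rightarrow B$. Hence
$$
G(W'(B))=(L\otimes_\Lambda B)\rtimes G(B),\qquad L=\Lie(G)\otimes_\bbZ N',
$$
where $G$ acts on $L$ by the Frobenius twist of the adjoint representation. Thus $\sigma$ determines a $1$-cocycle $c$ of $G_\Lambda$ with values in $L$.

We have $\HH^1(T_\Lambda,L)=0$, and $G(W(\Lambda))\rightarrow G(W'(\Lambda))$ is surjective because $G$ is smooth. After conjugating $\sigma$ by an element which is trivial in $G(\Lambda)$, we may therefore assume that $c$ vanishes on $T$. Then $c$ is $T$-equivariant. Write $c(u(t))=\sum_{j\geq 1}c_jt^j$, so that $c_j$ has weight $j\beta$. Every weight of $L$ is zero or twice a root. The root system is reduced, so $c_1=0$ and $c$ vanishes on $u(\alpha_2)$.

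It follows that $\sigma_t$, composed with the projection to $W'(B_1)$, carries the augmentation ideal of $\bbZ[G]$ into $tB_1\times 0$. This subset is an ideal of $W'(B_1)$, since $t^2=0$. It therefore contains the image of $I$, and \ref{key}$(a)$ gives $v=0$.
\end{proof}

\begin{pg}\label{Steinberger}
To finish, we use a splitting theorem of Steinberger \cite[III.4.2]{BMMS}. Let $Q$ be a connective $p$-local $\bbE_\infty$-ring of finite type with $\pi_0Q=\bbZ_{(p)}$. If $\beta P^1$ (or $\mathrm{Sq}^3$, when $p=2$) is nonzero on the generator of $\HH^0(Q;\bbF_p)$, then $Q$ is a sum of shifts of Eilenberg--MacLane spectra.
\end{pg}

\begin{proof}[Proof of \emph{\ref{groups}}]
For each prime $p$, let $v:M_p\rightarrow\bbS$ be the map from the Moore spectrum in case (a) or (c) of \ref{cases}. Let $Q_p=\bbS\otimes_{\Sym(M_p)}\bbS$ be the universal $\bbE_\infty$-ring with a nullhomotopy of $v$, and put $Q=\bigotimes_pQ_p$. By \ref{vanishing}, there is a map of $\bbE_\infty$-rings $Q\rightarrow R$.

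The spectrum $M_p$ is finite, $p$-torsion, and $(2p-3)$-connective. Hence $\pi_0Q=\bbZ$, the higher homotopy groups of $Q$ are finite, and $Q_{(p)}\simeq (Q_p)_{(p)}$. The unit of $Q_p$ extends over $\cofib(v)$, which has cells in dimensions $0$, $2p-2$, and $2p-1$. The first two cells are joined by $P^1$ (or $\mathrm{Sq}^2$), and the last two by the Bockstein. Thus \ref{Steinberger} applies to $Q_{(p)}$.

The boundary map $\bbZ\rightarrow\Sigma\tau_{\geq 1}Q$ is consequently null at every prime. Its target is the product of its $p$-primary parts, so it is null. We obtain a section $\bbZ\rightarrow Q$ of the truncation map, and the composite $\bbZ\rightarrow Q\rightarrow R$ extends the unit. Using the multiplication on $R$, we see that $R$ is a retract of $\bbZ\otimes R$, and hence a generalized Eilenberg--MacLane spectrum.
\end{proof}

\section{Brauer Spaces of Flat Stacks}\label{Sec: Brauer}
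Let $X$ and $\calC$ be as in \ref{Brauer}. By \ref{structure}, every closed point of $X_\cl$ has positive characteristic and a stabilizer whose identity component is of multiplicative type. This is the only way in which flatness enters the present section.

\begin{pg}\label{facts}
We use two results of Antieau--Gepner on a connective $\bbE_\infty$-ring $A$ \cite[5.11, 7.13]{AG}. First, every element of $\Br^\dagger(A)$ is trivial \'etale-locally. Second, the map $\sBr^\dagger(A)\rightarrow\sBr^\dagger(\pi_0A)$ is a $2$-truncation, and $\pi_i\sBr^\dagger(A)\simeq\pi_{i-2}A$ for $i\geq 3$.

We also need two results on ordinary stacks. Recall that a stack is \emph{fundamental} if it is affine over some $B\GL_m$.
\begin{enumerate}[(i)]
\item Let $Y$ be a quasi-separated algebraic stack with affine stabilizers, and let $\calG_y$ be a residual gerbe of $Y$. If $V_0$ is fundamental and cohomologically affine, then every smooth map $V_0\rightarrow\calG_y$ is the base change of a smooth map $V\rightarrow Y$ with $V$ fundamental \cite[Theorem 1.4]{AHHLR}.
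\item Suppose that a map from a fundamental stack $V$ to an algebraic stack with affine diagonal is representable on a closed substack $V_0$. Then it is affine on an open neighborhood of $V_0$ \cite[Proposition 12.5]{AHR}. Since $V$ has an affine adequate moduli space, this neighborhood can be taken to be the nonvanishing locus of a global function.
\end{enumerate}
\end{pg}

\begin{lemma}\label{local}
Every closed point $x$ of $X_\cl$ lies in the image of an affine \'etale map $V\rightarrow X_\cl$ such that $V\simeq[\Spec B/\bbG_m^r]$ for some $r$ and the restriction of $\calC$ to the ordinary stack $V$ is trivial.
\end{lemma}
\begin{proof}
Let $\calT\rightarrow X_\cl$ be the stack of trivializations of $\calC$ over ordinary rings. By \ref{facts}, it is a torsor under $\bbZ\times B\bbG_m$, hence a $\bbG_m$-gerbe over a $\bbZ$-torsor. In particular, $\calT$ has affine diagonal and is smooth over $X_\cl$.

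Let $\kappa$ be the residue field of the residual gerbe $\calG_x$. Over a separable closure of $\kappa$, the gerbe has a point, which lifts to $\calT$. The identity component $D$ of the stabilizer of this point of $\calG_x$ is diagonalizable. Over $BD$ the $\bbZ$-torsor is trivial, and the $\bbG_m$-gerbe is given by a central extension $D'$ of $D$ by $\bbG_m$. The group $D'$ is connected and does not contain $\alpha_p$ over the algebraic closure, so it is diagonalizable too (see \ref{structure}). Its character group surjects onto $\bbZ$, so the extension splits.

These data descend to a finite separable extension $\kappa'$ of $\kappa$. We obtain a finite \'etale map $V_0=BD_{\kappa'}\rightarrow\calG_x$ which lifts to $\calT$. Choose an embedding of $D$ in $T=\bbG_m^r$, and consider the resulting map $V_0\rightarrow Y=\calT\times BT$.

The fiber $Y\times_{X_\cl}\calG_x$ becomes $V_0\times\bbZ\times B(\bbG_m\times T)$ after base change to $V_0$. It is therefore a disjoint union of residual gerbes of closed points of $Y$, and $V_0$ maps smoothly to one of them. By \ref{facts}(i), this map extends to a smooth map $V\rightarrow Y$ with $V$ fundamental. The maps $V\rightarrow X_\cl$ and $V\rightarrow BT$ are representable on $V_0$, so by \ref{facts}(ii) we may assume that both are affine.

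Now $V\rightarrow X_\cl$ is smooth, and $V_0$ is an open substack of its fiber over $\calG_x$ which is \'etale over $\calG_x$. Replace $V$ by the open and closed substack on which the relative dimension is zero. Then $V$ is \'etale over $X_\cl$ and affine over $BT$, as required.
\end{proof}

\begin{pg}\label{good}
Let $\mathbf{E}$ be the category of stacks which are representable, separated, \'etale, and of finite presentation over $X_\cl$. All morphisms in $\mathbf{E}$ are quasi-affine. The \'etale site is unchanged by truncation, so each $V\in\mathbf{E}$ is the truncation of a unique $\sfV$ \'etale over $X$. For a closed subset $Z\subseteq|V|$, let $\calD_Z(V)\subseteq\QCoh(\sfV;\calC)$ consist of the objects supported on $Z$. We call $V$ \emph{good} if $\calD_Z(V)$ is compactly generated whenever the complement of $Z$ is quasi-compact.
\end{pg}

\begin{lemma}\label{torus}
Let $V\in\mathbf{E}$ be of the form $[\Spec B/\bbG_m^r]$, and suppose that $\calC$ is trivial on $V$. Then $\calC$ is trivial on $\sfV$, and $V$ is good.
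\end{lemma}
\begin{proof}
Since $\sfV$ has affine diagonal, the \v{C}ech nerve of an affine fiber smooth covering has the form $\Spec A^\bullet$. Quasi-coherent sheaves on $V$ have no higher cohomology. For $F\in\QCoh(\sfV)$, the cosimplicial groups $\pi_iF(A^\bullet)$ are therefore acyclic in positive degrees, and \cite[1.2.4.12]{HA} gives
\begin{equation}\label{exact}
\pi_i\Gamma(\sfV,F)\simeq\Gamma(V,\pi_iF).
\end{equation}

Regard $\sBr^\dagger(A^\bullet)\rightarrow\sBr^\dagger(\pi_0A^\bullet)$ as a map of cosimplicial spectra. By \ref{facts}, its fiber has homotopy groups $\pi_{i-2}A^\bullet$ in degrees $i\geq 3$ and no others. The same acyclicity shows that the totalization of the fiber is $3$-connective. Hence the map of totalizations is bijective on $\pi_0$ and $\pi_1$. Modules and linear $\infty$-categories satisfy descent along the covering (see \cite[D.4.1.6]{SAG} and \cite[5.7]{Chough}). The statement on $\pi_0$ thus shows that $\calC$ is trivial on $\sfV$. The statement on $\pi_1$ shows that the line bundle on $V$ attached to a character $\chi$ of $\bbG_m^r$ lifts to a line bundle $L_\chi$ on $\sfV$. By \eqref{exact}, the $L_\chi$ are compact generators of $\QCoh(\sfV)$.

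A closed subset $Z$ with quasi-compact complement is cut out by finitely many homogeneous elements of $B$. By \eqref{exact}, these lift to maps $b_j:\calO_{\sfV}\rightarrow L_{\chi_j}$. Put $P=\bigotimes_j\cofib(b_j)$. The objects $P\otimes L_\chi$ are compact and supported on $Z$. If $F\in\calD_Z(V)$ is right orthogonal to all their shifts, then $P^\vee\otimes F=0$. A section $b_j$ cannot act invertibly on a nonzero object supported on its vanishing locus. Removing the tensor factors of $P^\vee$ one at a time, we conclude that $F=0$.
\end{proof}

\begin{lemma}\label{descent}
Let $f:V'\rightarrow V$ be a morphism in $\mathbf{E}$ with $V'$ good. Then $V$ is good in each of the following cases:
\begin{enumerate}[$(i)$]
\item The map $f$ is finite and surjective.
\item There is a good quasi-compact open substack $U\subseteq V$ such that $f$ is an isomorphism over the reduced complement of $U$.
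\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Z$, and put $Z'=f^{-1}Z$. By \cite[5.14]{Chough}, $\calD_Z(V)$ is the $\infty$-category of global sections of a stable quasi-coherent stack on $\sfV$. We apply the arguments of \cite[5.28, 5.33]{Chough} to this one stack.

In case $(i)$, the functor $f^\ast:\calD_Z(V)\rightarrow\calD_{Z'}(V')$ is conservative and is extension of scalars along a dualizable algebra \cite[5.27]{Chough}. It preserves limits and colimits, so it has a left adjoint, which carries compact generators to compact generators.

In case $(ii)$, put $U'=f^{-1}U$. By \cite[5.32]{Chough}, we have
$$
\calD_Z(V)\simeq\calD_{Z\cap U}(U)\times_{\calD_{Z'\cap U'}(U')}\calD_{Z'}(V').
$$
All pullback functors here preserve compact objects \cite[5.23]{Chough}. Restriction from $V'$ to $U'$ is a localization whose kernel $\calD_{Z'\setminus U'}(V')$ is compactly generated. If $F\in\calD_{Z\cap U}(U)$ is compact, the Thomason--Neeman theorem \cite[5.30]{Chough} extends $(F\oplus F[1])|_{U'}$ to a compact object over $V'$. Hence $F\oplus F[1]$ extends to a compact object of $\calD_Z(V)$. These extensions, together with compact generators of $\calD_{Z\setminus U}(V)\simeq\calD_{Z'\setminus U'}(V')$, generate $\calD_Z(V)$.
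\end{proof}

\begin{proof}[Proof of \emph{\ref{Brauer}}]
Every point of $X_\cl$ specializes to a closed point. Hence finitely many of the maps supplied by \ref{local} cover $X_\cl$, and $(i)$ follows from \ref{torus}.

Let $\mathbf{D}\subseteq\mathbf{E}$ consist of those $V$ for which every object of $\mathbf{E}$ over $V$ is good. Let $V=[\Spec B/\bbG_m^r]$ be as in \ref{local}. An object of $\mathbf{E}$ over $V$ is quasi-affine over $B\bbG_m^r$, so it is a finite union of open substacks which are affine over $B\bbG_m^r$. It is good by \ref{torus} and repeated use of \ref{descent}$(ii)$. Thus $V\in\mathbf{D}$, and $\mathbf{D}$ contains an object which surjects onto $X_\cl$.

By definition, $\mathbf{D}$ contains every object of $\mathbf{E}$ which maps to one of its members. The hypotheses on $f$ in \ref{descent} are stable under base change, so membership in $\mathbf{D}$ descends along finite \'etale surjections and is preserved by gluing an open substack to an \'etale neighborhood of its complement. These are the three conditions of Rydh's \'etale d\'evissage \cite[Theorem D]{Rydh}, which yields $X_\cl\in\mathbf{D}$. This proves $(ii)$.

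Assertion $(iii)$ now follows by To\"en's argument, in the form given in \cite[\S 6]{Chough}. Let $g:\Spec A\rightarrow X$ be a fiber smooth covering. Since $g$ is affine, a set of compact generators of $\QCoh(X;\calC)$ pulls back to a set of compact generators of $g^\ast\calC$. The invertible $A$-linear $\infty$-category $g^\ast\calC$ has a single compact generator \cite[11.5.2.5, 11.3.2.4]{SAG}. Hence there is a finite sum $P$ of the given generators such that $g^\ast P$ generates $g^\ast\calC$. Let $\calA$ be the endomorphism algebra of $P$ in $\QCoh(X)$. The functor $-\otimes_{\calA}P$ from the quasi-coherent stack of right $\calA$-modules to $\calC$ is an equivalence after pullback along $g$, and therefore an equivalence. The algebra $g^\ast\calA$ is Azumaya by \cite[11.5.3.4]{SAG}, so $\calA$ is Azumaya by \cite[6.2]{Chough}.
\end{proof}

\end{document}
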